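\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{fact}[theo]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\mtf}{\mathcal{N}}
\newcommand{\hull}[1]{\langle #1\rangle_{\mathrm{def}}}
\newcommand{\inv}{^{-1}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[A Jordan-Chevalley-Mostow decomposition]
{A Jordan-Chevalley-Mostow decomposition in arbitrary o-minimal structures}
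\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a group definable in an arbitrary o-minimal structure and $\mtf(G)$ its
maximal normal definable torsion-free subgroup. We strengthen Conversano's
Jordan-Chevalley decomposition of $G$ to an analogue of Mostow's theorem. The
minimal definable supplements of $\mtf(G)$ form a single conjugacy class, and each
contains a conjugate of every finite, definably compact or semisimple subgroup. We
also determine exactly when $G$ splits over $\mtf(G)$, definably or abstractly: the
latter happens if and only if a Levi subgroup meets $\mtf(G)$ trivially.

To obtain these results we answer a question of Hrushovski, Peterzil and Pillay: in
a definable central extension of a semisimple group, only finitely many central
elements are products of $n$ commutators. Hence Levi subgroups are ind-definable
semisimple in every o-minimal structure.
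\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, the decomposition of a linear algebraic group into a
unipotent and a reductive part comes with a strong uniqueness statement, due to
Mostow.

\begin{fact}\cite{Mostow}\label{fact:mostow}
Let $G$ be a linear algebraic group over a field of characteristic $0$, with
unipotent radical $U$. Then $G=U\rtimes P$ for a reductive subgroup $P$, and every
reductive subgroup of $G$ is conjugate to a subgroup of $P$ by an element of $U$.
\end{fact}

For a group $G$ definable in an o-minimal structure $\M$, the substitute for $U$ is
the maximal normal definable torsion-free subgroup $\mtf(G)$. Conversano and Pillay
\cite{CP} found a Levi decomposition when $\M$ expands a field. Its semisimple
factor is in general only \emph{ind-definable}, that is, a countable increasing
union of definable sets. Levi decompositions for arbitrary $\M$ were given by
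Fr\'econ \cite{Frecon} and by Conversano \cite{C}, who went on to prove the
following.

\begin{fact}\cite[Theorems 1.4 and 1.5]{C}\label{fact:C}
Let $G$ be a definable group, $N=\mtf(G)$, and $S$ an ind-definable Levi subgroup of
$G^0$.
\begin{enumerate}
\item There are a $0$-Sylow $T$ of the solvable radical centralizing $S$, and a
finite subgroup $F$ normalizing $T$ and $S$, such that $G^0=NTS$ and $G=FG^0$.
\item If $S$ is definable, then $N$ has a complement in $G$. In this case it has a
definable complement if and only if all $0$-subgroups of $G$ are definably compact,
and the definable complements are conjugate.
\end{enumerate}
\end{fact}

Compared with Fact \ref{fact:mostow}, three things are missing. Part (1) says
nothing about uniqueness, or about the subgroups that can be conjugated into the
factor $FTS$. Part (2) gives no criterion when $S$ is not definable. Finally, it is
left open in \cite[Remark 3.7]{C} whether $S$ is semisimple when $\M$ does not expand
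a field. We settle all three points.

We write $R(G)$ for the solvable radical of $G^0$, and $\hull{X}$ for the smallest
definable subgroup containing $X$. A \emph{supplement} of a normal subgroup $N$ of
$G$ is a subgroup $K$ with $G=NK$. It is a \emph{complement} if moreover
$N\cap K=\{e\}$. The following groups play the role of the reductive ones.

\begin{dfn}
A definable group $K$ is \emph{reduced} if $R(K)$ is central in $K^0$ and $K^0$ has
no non-trivial torsion-free definable quotient.
\end{dfn}

Semisimple groups and $0$-groups are reduced. So is every $K$ with $\mtf(K)$ trivial,
as the next theorem shows; this includes the finite and the definably compact
groups.

\begin{theo}\label{theo:main}
Let $G$ be a group definable in an o-minimal structure and $N=\mtf(G)$. For a
definable subgroup $P$ of $G$ the following are equivalent:
\begin{enumerate}[(a)]
\item $P$ is a minimal definable supplement of $N$;
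\item $P$ is a maximal reduced subgroup of $G$;
\item $P=FT\hull{S}$, where $S$ is a Levi subgroup of $G^0$, $T$ is a $0$-Sylow of
$R(G)$ centralizing $S$, and $F$ is a finite subgroup normalizing $T$ and $S$ with
$G=FG^0$.
\end{enumerate}
Such a subgroup $P$ exists, and the following hold.
\begin{enumerate}
\item Every definable supplement of $N$ contains an $N$-conjugate of $P$, and every
reduced subgroup of $G$ is contained in an $N$-conjugate of $P$. In particular, $P$
is unique up to conjugation by $N$, and so is the pair $(T,S)$.
\item $G=NFTS$ and $S=[P^0,P^0]$. The group $T$ is the unique $0$-Sylow of $R(P)$,
and $N\cap P$ is central in $P^0$.
\item $S$ is ind-definable semisimple with finitely generated center, and it is
generated by the image of a definable section of $G^0\to G^0/R(G)$.
\end{enumerate}
\end{theo}

The last assertion of (3) was proved in \cite{C} for expansions of groups, and the
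general case is raised in \cite[Remark 3.6]{C}. Unlike in Fact \ref{fact:mostow},
$N\cap P$ may be non-trivial. Our second result says exactly when $N$ has a
complement.

\begin{theo}\label{theo:split}
Let $G,N,P,T,S$ be as in Theorem \ref{theo:main}.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}[(i)]
\item $N$ has a complement, definable or not, in $G$;
\item $N$ has a complement, definable or not, in $G^0$;
\item $S\cap N=\{e\}$.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}[(i)]
\item $N$ has a definable complement in $G$;
\item $N$ has a definable complement in $G^0$;
\item $T$ and $\hull{Z(S)}$ are definably compact.
\end{enumerate}
In this case the definable complements in $G$ are the $N$-conjugates of $P$.
\end{enumerate}
\end{theo}

When $S$ is definable, $S\cap N$ is finite and torsion-free, so the splitting in Fact
\ref{fact:C}(2) is a special case. The delicate implication is
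(ii)$\Rightarrow$(iii) in (1), because an abstract complement need not contain any
Levi subgroup (Example \ref{ex:derivation}). We get around this by finding in $S$ a
countable subgroup, built from $\SL_2(\Q)$, which contains a finite index subgroup of
$Z(S)$ and is too rigid to be deformed.

Both theorems rely on the next one. We denote by $[E,E]_n$ the set of products of at
most $n$ commutators of a group $E$.

\begin{theo}\label{theo:central}
Let $E$ be a central extension of a semisimple group, definable in an arbitrary
o-minimal structure. Then $Z(E)\cap[E,E]_n$ is finite for every $n$. Moreover,
$[E,E]$ is ind-definable semisimple and has finitely generated center.
\end{theo}

Hrushovski, Peterzil and Pillay proved the finiteness statement for expansions of
fields \cite[Corollary 5.3]{HPP} and asked whether it holds in general
\cite[p.~87]{HPP}. The question is recorded as open in \cite[Remark 3.7]{C}. As in
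the field case, our proof goes through Lie algebras. The new point is that, although
$E$ may have no Lie algebra, the derived subgroup of each of its simple pieces lives
in a definable real closed field and does have one.

\medskip
Section 2 contains the proof of Theorem \ref{theo:central}. In Section 3 we describe
Levi subgroups through their definable hulls. Theorem \ref{theo:main} is proved in
Section 4, and Theorem \ref{theo:split} in Section 5, which ends with examples.

Throughout, definable means definable with parameters in an arbitrary o-minimal
structure $\M$. Coset spaces of definable groups are definable
\cite[Theorem 7.2]{E03}, and definable subgroups satisfy the descending chain
condition. A definable group is \emph{semisimple} if it is definably connected and
has trivial solvable radical; the trivial group is allowed. A surjective definable
homomorphism of definably connected groups maps radical onto radical. A \emph{linear}
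group is a definable subgroup of some $\GL_m(K)$, with $K$ a definable real closed
field. We do not use Fact \ref{fact:C}. The results of \cite{C} that we need are
stated in Section 4.

\section{Central extensions}

We begin with the structure of semisimple groups. Let $k$ be the field of real
algebraic numbers.

\begin{fact}(\cite[Theorem 4.1]{PPSI}, \cite[Sections 1 and 3]{HPP})\label{fact:ss}
Let $H$ be semisimple. Then $H=[H,H]_r$ for some $r$, the center $Z(H)$ is finite, and
$H/Z(H)$ is a direct product of definably simple groups. Each factor is definably
isomorphic to a semialgebraic subgroup of some $\GL_m(K)$ which is defined over $k$
and has simple Lie algebra. Here $K$ is a definable real closed field, on which $\M$
induces an o-minimal structure.
\end{fact}

An \emph{ind-definable group} is an increasing union $S=\bigcup_nX_n$ of definable
sets with a group structure whose operations are definable on each $X_n$ and take it
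into some $X_m$. By a definable subset of $S$ we mean a definable subset of some
$X_n$. We follow the terminology of \cite[Section 2]{CP}:
\begin{itemize}
\item a subset of $S$ is \emph{discrete} if it meets each $X_n$ in a finite set;
\item $S$ is \emph{locally definably connected} if it has no proper subgroup $S_1$
such that each $X_n\cap S_1$ is definable and each $X_n$ meets only finitely many
cosets of $S_1$;
\item $S$ is \emph{ind-definable semisimple} if it is locally definably connected and
is a central extension of a definable semisimple group by a discrete group.
\end{itemize}

\begin{fact}(\cite{E06}; see \cite[Section 2]{CP} and \cite[Section 2]{Baro})
\label{fact:lie}
Let $S\subseteq K^l$ be an ind-definable group in a saturated o-minimal expansion of a
real closed field $K$, and let $p\geq 3$. Then $S$ has a $C^p$-manifold structure in
which each definable subset is covered by finitely many definable charts. The group
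operations and the ind-definable homomorphisms are $C^p$. As for definable groups,
$S$ has a Lie algebra $\mf s$ over $K$, and $\Ad\colon S\to\operatorname{Aut}(\mf s)$
has differential $\operatorname{ad}$.
\end{fact}

We will also use that a definable $C^1$ map of rank at most $q$ at every point sends
definable sets to sets of dimension at most $q$. To see this, apply the chain rule to
a definable $C^1$ section over a cell of the image.

\begin{lem}\label{lem:internal}
Let $\pi\colon E\to H$ be a definable central extension, with $H\leq\GL_m(K)$ as in
Fact \ref{fact:ss}. Then $S=[E,E]=\bigcup_n[E,E]_n$ can be identified with an
ind-definable group in the structure $\Ks$ induced by $\M$ on $K$, by a bijection that
is definable on each $[E,E]_n$.
\end{lem}

\begin{proof}
Set $X_n=[E,E]_n$. A commutator in $E$ depends only on the images of its entries in
$H$. So, as observed in \cite[Section 2]{HPP}, $X_n$ is the image of a definable map
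$H^{2n}\to E$. The fibers of this map are the classes of a $\Ks$-definable equivalence
relation. By definable choice in $\Ks$, the set $X_n$ is in definable bijection with a
$\Ks$-definable set.

A set of $\Ks$-dimension $j$ contains a definable copy of a product of $j$ infinite
sets, so it has $\M$-dimension at least $j$. Hence all the sets above have
$\Ks$-dimension at most $d=\dim E$. Decompose each $X_{n+1}\setminus X_n$ into cells,
embed each cell in $K^d$, and place these countably many pieces at distinct integer
heights in $K^{d+1}$. The group operations restricted to each $X_n$ become
$\M$-definable relations on $K$, which are $\Ks$-definable by the definition of $\Ks$.
\end{proof}

Only countably many relations of $\Ks$ are involved here. After replacing $\M$ by a
saturated elementary extension and discarding the other relations, we may therefore
suppose that $\Ks$ is saturated.

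\begin{prop}\label{prop:simple}
In the situation of Lemma \ref{lem:internal}, $\ker\pi\cap[E,E]_n$ is finite for every
$n$.
\end{prop}

\begin{proof}
The statement is invariant under elementary extensions, so Fact \ref{fact:lie}
applies to $S$ in $\Ks$. Keep the notation $X_n$, and fix $r$ with $\pi(X_r)=H$. Let
$\mf s$ and $\mf h$ be the Lie algebras of $S$ and $H$.

The homomorphism $\pi|_S$ has constant rank and maps $X_r$ onto $H$, so it is a
submersion. Thus $S\cap\ker\pi$ is a submanifold whose tangent space at $e$ is the
kernel $\mf a$ of $d\pi\colon\mf s\to\mf h$. Since $S\cap\ker\pi$ is central, $\Ad(S)$
fixes $\mf a$ pointwise, and so $\mf a$ is central in $\mf s$. As
$\mf s/\mf a\cong\mf h$ is simple, Levi's theorem gives
\[
\mf s=\mf a\oplus[\mf s,\mf s],\qquad \dim[\mf s,\mf s]=\dim H .
\]
Both summands are $\Ad(S)$-invariant. Therefore the projection
$\lambda\colon\mf s\to\mf a$ satisfies $\lambda\circ\Ad(g)=\lambda$ for all $g\in S$.

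For a $C^1$ map $f$ with values in $S$, let $f\inv df$ be its differential
left-translated to $\mf s$, and set $\delta f=\lambda(f\inv df)$. From
\[
(fg)\inv d(fg)=\Ad(g\inv)(f\inv df)+g\inv dg
\]
we get $\delta(fg)=\delta f+\delta g$, and then $\delta(f\inv)=-\delta f$. Hence
$\delta w_n=0$ for the word map
\[
w_n\colon S^{2n}\to S,\qquad
(x_1,y_1,\dots,x_n,y_n)\mapsto[x_1,y_1]\cdots[x_n,y_n].
\]
So $w_n$ has rank at most $\dim H$ at every point. Since $E=X_r\ker\pi$, we have
$X_n=w_n\big((X_r)^{2n}\big)$. It follows that $\dim X_n\leq\dim H$ for all $n$.

Now let $Y=\ker\pi\cap X_n$. The set $YX_r\subseteq X_{n+r}$ maps onto $H$, and each
fiber contains a translate of $Y$. Thus
\[
\dim Y+\dim H\leq\dim X_{n+r}\leq\dim H,
\]
and $Y$ is finite.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{theo:central}}]
Let $A$ be a definable central subgroup with $E/A$ semisimple. If $a\in E$ is central
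modulo $A$, then $g\mapsto[a,g]$ is a homomorphism from the perfect group $E/A$ to
$A$, hence trivial. So $Z(E)/A=Z(E/A)$, and
\[
H=E/Z(E)=H_1\times\dots\times H_l
\]
with each $H_i$ definably simple. Let $\pi\colon E\to H$ be the projection and
$E_i=\pi\inv(H_i)$. For $a\in E_i$ and $j\neq i$, the map $g\mapsto[a,g]$ induces a
homomorphism $H_j\to Z(E)$, which is again trivial. So the $E_i$ commute with each
other, and
\begin{equation}\label{eq:product}
Z(E)\cap[E,E]_n=\prod_{i=1}^l\big(Z(E)\cap[E_i,E_i]_n\big).
\end{equation}
This set is finite by Proposition \ref{prop:simple}.

Set $S=[E,E]$ and $X_n=[E,E]_n$, and fix $r\geq1$ with $\pi(X_r)=H$. Since $E=Z(E)S$,
the group $S$ is perfect and $Z(S)=S\cap Z(E)$. We have just seen that $Z(S)$ is
discrete.

Let $D$ be the group generated by the finite set $Z(E)\cap X_{3r}$. Given
$x,y\in X_r$, there is $z\in X_r$ with $\pi(z)=\pi(xy)$, and then $xyz\inv\in D$. So
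$DX_r$ is a subgroup of $S$ containing all commutators, that is, $S=DX_r$. Hence
$Z(S)=D(Z(E)\cap X_r)=D$ is finitely generated.

Finally, let $S_1\leq S$ be such that each $X_n\cap S_1$ is definable and each $X_n$
meets finitely many cosets of $S_1$. Then $X_r$ is covered by finitely many sets
$g_i(S_1\cap X_{2r})$ with $g_i\in X_r$. So $H$ is covered by the sets $\pi(g_i)Y$,
where $Y=\pi(S_1\cap X_{2r})$. The subgroup $\pi(S_1)$ is the union of those
$\pi(g_i)Y$ with $\pi(g_i)\in\pi(S_1)$. It is thus definable and of finite index, so it
equals $H$. Then $S=Z(S)S_1$, and $S=[S,S]\leq S_1$. This shows that $S$ is locally
definably connected.
\end{proof}

\section{A Levi decomposition}

The existence and conjugacy of Levi subgroups are known \cite{CP,Frecon,C}. We need a
version phrased in terms of definable subgroups, and we derive it from the linear case
along the lines of those papers.

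\begin{fact}\label{fact:linear}
Let $G$ be definably connected.
\begin{enumerate}
\item If $G$ is centerless, it is definably isomorphic to a direct product of linear
groups, possibly over different fields \cite[Theorems 3.1 and 3.2]{PPSI}.
\item If $G$ is linear, then $R(G)$ has a definable semisimple supplement
\cite[Theorem 4.5]{PPSIII}, and any two such supplements are conjugate
\cite[Lemmas 4.1 and 4.2]{CP}.
\end{enumerate}
\end{fact}

\begin{lem}\label{lem:hyper}
Let $G$ be definably connected.
\begin{enumerate}
\item The upper central series of $G$ stops at a definable nilpotent subgroup
$Z_\infty(G)$, and $G/Z_\infty(G)$ is centerless.
\item If $G$ has no non-trivial abelian definable quotient, then $Z_\infty(G)=Z(G)$.
\item Every perfect subgroup of $G$ centralizes $Z_\infty(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\in Z_{i+2}(G)$, the map $g\mapsto[z,g]$ induces a definable homomorphism
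$G\to Z_{i+1}(G)/Z_i(G)$. By dimension the target is finite for some $i$, and then the
homomorphism is trivial. This gives (1), and the case $i=0$ gives (2). If a perfect
subgroup $S$ centralizes $Z_i(G)$, then $[[Z_{i+1}(G),S],S]=\{e\}$. By the three
subgroups lemma, $S=[S,S]$ centralizes $Z_{i+1}(G)$. This gives (3).
\end{proof}

\begin{dfn}
A definably connected group $L$ is \emph{tight} if $R(L)$ has no proper definable
supplement in $L$. A \emph{Levi hull} of a definable group $G$ is a tight subgroup $L$
with $G^0=R(G)L$. We then call $S=[L,L]$ a \emph{Levi subgroup} of $G^0$.
\end{dfn}

Definable quotients of tight groups are tight. In particular, a tight group has no
non-trivial solvable definable quotient. By Fact \ref{fact:linear}(2), a tight linear
group is semisimple.

\begin{prop}\label{prop:levi}
Let $G$ be a definable group and $R=R(G)$.
\begin{enumerate}
\item Levi hulls of $G$ exist, and any two are conjugate in $G^0$.
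\item If $L$ is a Levi hull and $S=[L,L]$, then $L/Z(L)$ is semisimple,
$L\cap R\leq Z(L)$, $G^0=RS$ and $L=\hull S$. Moreover $Z(S)=S\cap Z(L)$ and
$Z(L)=\hull{Z(S)}$.
\item $S$ is perfect and ind-definable semisimple, with finitely generated center. No
proper subgroup of $S$ supplements $R$ in $G^0$, and $S$ is generated by the image of
a definable section of $G^0\to G^0/R$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $G=G^0$. A minimal definable supplement $L$ of $R$ is definably
connected and satisfies $R(L)\leq R$, so it is tight. Thus Levi hulls exist.

(2) By Lemma \ref{lem:hyper}, $L/Z(L)$ is centerless. So it is a product of tight
linear groups, and it is semisimple. The image of $L\cap R$ in $L/Z(L)$ is solvable and
normal, hence finite, hence central, hence trivial. We have $L=Z(L)S$, so $S$ is
perfect and $Z(S)=S\cap Z(L)$. As $G/R$ and $L/R(L)$ are perfect, $S$ maps onto both.
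So $G=RS$, and $L=\hull S$ by tightness.

Let $B=\hull{Z(S)}\leq Z(L)$. For large $r$ we have $S=Z(S)[L,L]_r$, so the group
$BS=B[L,L]_r$ is definable. Hence $BS=L$, and $Z(L)=B(S\cap Z(L))=B$.

(3) The first assertion now follows from Theorem \ref{theo:central}. If $S_1\leq S$
supplements $R$, then $S=(S\cap R)S_1$ with $S\cap R$ central in $S$. So
$S=[S,S]\leq S_1$. For large $r$, the map $[L,L]_r\to G/R$ is onto. Its fibers are
finite, because $R\cap[L,L]_{2r}\subseteq Z(L)\cap[L,L]_{2r}$ is finite. Choosing the
lexicographically least point of each fiber gives a definable section. Its image
generates a supplement of $R$ inside $S$, which must be $S$.

(1) It remains to prove conjugacy. Let $Z=Z_\infty(G)$, and write
$G/Z=G_1\times\dots\times G_l$ with each $G_i$ linear. The image $L_i$ of a Levi hull
$L$ in $G_i$ is tight, so it is a semisimple supplement of $R(G_i)$. The image of $L$
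in $G/Z$ lies in $\prod L_i$ and has dimension at least
$\sum\dim G_i/R(G_i)=\dim\prod L_i$. So it equals $\prod L_i$.

Let $L'$ be another Levi hull. By Fact \ref{fact:linear}(2), after a conjugation we
have $LZ=L'Z$. By Lemma \ref{lem:hyper}(3), $L=\hull S$ centralizes the nilpotent
group $Z$. So the derived series of $LZ$ ends at $S$. The same holds for $L'$. Hence
$[L,L]=[L',L']$ and $L=L'$.
\end{proof}

By (3), our Levi subgroups are ind-definable Levi subgroups in the sense of
\cite[Theorem 1.3]{C}. Those form a single conjugacy class, so the two notions agree.

\section{A Jordan-Chevalley-Mostow decomposition}

Let $\chi$ denote the o-minimal Euler characteristic. Following Strzebonski
\cite{Str}, a definable group $T$ is a \emph{$0$-group} if $\chi(T/T_1)=0$ for every
proper definable subgroup $T_1$. A \emph{$0$-Sylow} is a maximal $0$-subgroup. Parts
(1)--(3) below are collected, with their original sources, in \cite[Section 2]{C}.

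\begin{fact}\label{fact:basic}
Let $G$ be a definable group.
\begin{enumerate}
\item $\chi(G)=\chi(K)\chi(G/K)$ for every definable subgroup $K$, and $G$ is
torsion-free if and only if $\chi(G)=\pm1$. Torsion-free definable groups are
solvable, definably connected and uniquely divisible.
\item $0$-groups are abelian and definably connected. The $0$-Sylows of $G$ are
conjugate, and a $0$-subgroup $T$ is a $0$-Sylow if and only if $\chi(G/T)\neq0$.
\item If $G$ is solvable and definably connected, then $G=\mtf(G)T$ for every
$0$-Sylow $T$, and $G/\mtf(G)$ is abelian and definably compact.
\item A normal $0$-subgroup of a definably connected group is central
\cite[Proposition 5.1]{C}.
\item $G=FG^0$ for some finite subgroup $F$. If $G^0$ is torsion-free, its complements
in $G$ are conjugate \cite[Theorem 1.8]{C}.
\item An infinite definably compact abelian group has non-trivial torsion
\cite[Theorem 1.1]{EMPRT}.
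\end{enumerate}
\end{fact}

By (1), torsion-freeness is preserved by definable quotients and extensions. In
particular $\mtf(G/\mtf(G))$ is trivial. Note also that
$\mtf(G)=\mtf(G^0)=\mtf(R(G))$.

From now on $G$ is a definable group, $N=\mtf(G)$ and $R=R(G)$. If $T$ is a
$0$-subgroup with $R=NT$, then $\chi(R/T)=\chi(N/(N\cap T))=\pm1$. Together with Fact
\ref{fact:basic}(3), this shows:
\begin{equation}\label{eq:sylow}
\text{a $0$-subgroup $T$ of $R$ is a $0$-Sylow of $R$ if and only if $R=NT$.}
\end{equation}

A \emph{Levi pair} of $G$ is a pair $(T,L)$, where $L$ is a Levi hull and $T$ is a
$0$-Sylow of $R$ centralizing $L$. Centralizing or normalizing $L$ is the same as
centralizing or normalizing $S=[L,L]$, since $L=\hull S$. The existence statement
below is due to Conversano (Fact \ref{fact:C}(1)). We include a short proof which,
like hers, rests on a Frattini argument and Fact \ref{fact:basic}(4).

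\begin{prop}\label{prop:pairs}
Levi pairs exist, and $N$ acts transitively on them by conjugation.
\end{prop}

\begin{proof}
We may assume that $G=G^0$. Let $L$ be a Levi hull. The group $R/N$ is a quotient of a
$0$-group, so it is a normal $0$-subgroup of $G/N$, and it is central. Since $G=RL$, it
follows that $NL$ is normal in $G$. Every conjugate of $L$ is then a Levi hull of $NL$.
By Proposition \ref{prop:levi}(1), $G=N\cdot N_G(L)$. Hence $R=NB$, where $B=N_R(L)^0$.

For $b\in B$ and $x\in L$ we have $[b,x]\in R\cap L\leq Z(L)$. So $x\mapsto[b,x]$ is a
definable homomorphism $L\to Z(L)$, and it is trivial because $L$ is tight. Thus $B$
centralizes $L$.

Write $B=\mtf(B)T$ with $T$ a $0$-Sylow of $B$. The image of $\mtf(B)$ in the abelian
group $R/N$ is torsion-free and normal, hence trivial. So $R=NT$, and $(T,L)$ is a Levi
pair by \eqref{eq:sylow}.

Let $(T',L')$ be another Levi pair. After a conjugation we have $L'=L$. Then $T$ and
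$T'$ are $0$-Sylows of $C_R(L)$, so they are conjugate in $C_R(L)$. Hence $G$ is
transitive on Levi pairs. Since $G=NTL$ and $TL$ fixes $(T,L)$, so is $N$.
\end{proof}

\begin{lem}\label{lem:reduced}
If $K$ is reduced, then $\mtf(K)$ has no proper definable supplement in $K$.
\end{lem}

\begin{proof}
Suppose that $K=\mtf(K)K_1$ with $K_1$ definable. Then $K^0=\mtf(K)K_1^0$, and
$\mtf(K)$ is central in $K^0$. So $K_1^0$ is normal in $K^0$, with torsion-free
quotient. Hence $K_1^0=K^0\supseteq\mtf(K)$, and $K_1=K$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{theo:main}}]
Call a subgroup \emph{standard} if it is as in (c).

\smallskip
\emph{Step 1: standard subgroups exist, supplement $N$, and are $N$-conjugate.}
Fix a Levi pair $(T,L)$, and set $Q=TL$ and $W=N_G(T)\cap N_G(L)$. Since $G$ permutes
the Levi pairs, Proposition \ref{prop:pairs} gives $G=NW$. From $G^0=NQ$ we get
$W\cap G^0=(W\cap N)Q$. This group is definably connected, so it is $W^0$, and $W^0/Q$
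is torsion-free.

By Fact \ref{fact:basic}(5) there is a finite $F\leq W$ with $W=FW^0$, and then
$G=FG^0$. So standard subgroups exist.

Now let $F\leq W$ be any finite subgroup with $G=FG^0$, and let $P=FQ$. Then $G=NP$ and
$W=FW^0$. The finite group $F\cap G^0\leq W^0$ has trivial image in $W^0/Q$. Hence
$P\cap G^0=Q=P^0$, and $P/Q$ is a complement of $W^0/Q$ in $W/Q$. By Fact
\ref{fact:basic}(5), the pair $(T,L)$ determines $P$ up to conjugation in $W$. By
Proposition \ref{prop:pairs}, all standard subgroups are conjugate in $G$. As $G=NP$,
they are conjugate under $N$.

\smallskip
\emph{Step 2: every definable supplement $K$ of $N$ contains a standard subgroup.}
Let $FTL$ be a standard subgroup of the group $K$. We check that it is standard for
$G$. The map $K^0\to G^0/N$ is onto, so $R=N\cdot R(K)$. The image of $\mtf(K)$ in
$G/N$ is normal and torsion-free, so
\begin{equation}\label{eq:NK}
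\mtf(K)=N\cap K .
\end{equation}
Hence $R=N\mtf(K)T=NT$, and $T$ is a $0$-Sylow of $R$ by \eqref{eq:sylow}. Next,
$G^0=NK^0=RL$, so $L$ is a Levi hull of $G$. Finally, $G=NFK^0=FG^0$.

A standard subgroup cannot properly contain one of its conjugates, since the two have
the same dimension and the same number of components. So Steps 1 and 2 give
(a)$\Leftrightarrow$(c), and the part of (1) about supplements.

\smallskip
\emph{Step 3: a standard subgroup $P$ is reduced and satisfies (2) and (3).}
We have $P^0=TL$. The subgroup $T\cdot R(L)$ is definably connected and central in
$P^0$, and the quotient is semisimple. So
\begin{equation}\label{eq:RP}
R(P)=T\cdot Z(L)^0\leq Z(P^0).
\end{equation}
A definable homomorphism from $P^0$ to a torsion-free group is trivial on the tight
group $L$, since the target is solvable. It is trivial on the $0$-group $T$, since its
image has Euler characteristic $\pm1$. Thus $P$ is reduced.

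Clearly $[P^0,P^0]=S$ and $G=FRS=NFTS$. The abelian group $R(P)$ lies in $R$ and
contains $T$, so $T$ is its unique $0$-Sylow. By \eqref{eq:NK},
$N\cap P=\mtf(P)\leq R(P)$ is central in $P^0$. This proves (2), and (3) is contained
in Proposition \ref{prop:levi}(3).

\smallskip
\emph{Step 4: every reduced subgroup $K$ lies in an $N$-conjugate of $P$.}
Set $G_1=NK$ and $N_1=\mtf(G_1)$, so that $N\leq N_1$ and $N_1\cap K\leq\mtf(K)$.
Suppose that $K_1\leq K$ is a definable supplement of $N_1$ in $G_1$. Then
$K=(N_1\cap K)K_1=\mtf(K)K_1$, so $K_1=K$ by Lemma \ref{lem:reduced}. Thus $K$ is a
minimal definable supplement of $N_1$ in $G_1$.

Since $G=NP$, the group $P\cap G_1$ supplements $N$, and hence $N_1$, in $G_1$. By
Steps 1 and 2 applied to $G_1$, it contains a $G_1$-conjugate of $K$. As $G_1=NK$,
this is an $N$-conjugate of $K$.

This completes the proof of (1). Steps 3 and 4 also give (b)$\Leftrightarrow$(c).
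\end{proof}

\section{Split extensions}

In this section we prove Theorem \ref{theo:split}. In $\SL_2$ we write
\[
x(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
y(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
h=\begin{pmatrix}2&0\\0&1/2\end{pmatrix}.
\]
Then $hx(t)h\inv=x(4t)$ and $h\inv y(t)h=y(4t)$. The group $\SL_2(\Q)$ is generated by
the divisible subgroups $x(\Q)$ and $y(\Q)$. So it is perfect and has no non-trivial
finite quotient.

The first lemma is a classical instance of the rigidity of abstract homomorphisms (see
\cite{BT}). We include the argument for completeness.

\begin{lem}\label{lem:zariski}
Let $K$ be a field of characteristic $0$ and $\rho\colon\SL_2(\Q)^l\to\GL_m(K)$ a
homomorphism. Then the Zariski closure of the image of $\rho$ is a connected
semisimple algebraic group, possibly trivial.
\end{lem}

\begin{proof}
A product of commuting connected semisimple groups is semisimple, so we may assume that
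$l=1$. The closure is connected and perfect, by the remarks above.

The matrix $\rho(x(t))$ is conjugate to its fourth power. So its eigenvalues are $q$-th
roots of unity, where $q=4^{m!}-1$. Hence $\rho(x(t))=\rho(x(t/q))^q$ is unipotent.
The map $t\mapsto\log\rho(x(t))$ is additive, hence $\Q$-linear, and so $\rho(x(t))$ is
polynomial in $t\in\Q$. The same holds for $\rho(y(t))$.

Every element of $\SL_2(\Q)$ has the form $x(a)y(b)x(c)$ or $y(1)x(a)y(b)x(c)$.
Therefore the closure has dimension at most $3$. A non-trivial connected perfect linear
algebraic group has a semisimple quotient of dimension at least $3$. So the radical of
the closure is trivial.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $\Delta$ be a perfect subgroup of a definable group, and suppose that
$\Delta/Z(\Delta)$ is a quotient of $\SL_2(\Q)^l$. Then $J=\hull\Delta$ is definably
connected and reduced.
\end{lem}

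\begin{proof}
A finite quotient of $\Delta$ is generated by the image of $Z(\Delta)$, so it is abelian
and perfect, hence trivial. Thus $J$ is definably connected. As $\Delta$ is perfect,
$J$ has no non-trivial solvable definable quotient, and in particular no non-trivial
torsion-free one.

By Lemma \ref{lem:hyper} and Fact \ref{fact:linear}(1), $J/Z(J)$ is a direct product of
linear groups $J_i$. Since $Z(\Delta)\leq Z(J)$, each $J_i$ is the definable hull of the
image of a representation of $\SL_2(\Q)^l$. So $J_i$ has the same Zariski closure as
that image, and this closure is semisimple by Lemma \ref{lem:zariski}. The Zariski
closure of $R(J_i)$ is a solvable normal subgroup of it, hence finite. So each $J_i$ is
semisimple, and $R(J)\leq Z(J)$.
\end{proof}

Next we look for such a group inside a Levi subgroup. We need the following facts on
o-minimal coverings.

\begin{fact}\label{fact:cover}
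Let $H$ be a definably connected group in a saturated o-minimal expansion of a real
closed field.
\begin{enumerate}
\item The homotopy classes of definable paths from $e$ form the o-minimal universal
cover $\widetilde H\to H$, whose kernel is $\pi_1(H)$. Let $S\to H$ be a surjective
ind-definable homomorphism with discrete kernel, where $S$ is locally definably
connected. Then there is a surjective homomorphism $\widetilde H\to S$ over $H$
(\cite[Theorem 1.4]{EE}; see \cite[Fact 2.9]{CP}).
\item If $H$ is semialgebraic over $k$, then $\pi_1(H)\cong\pi_1(H(\R))$, compatibly
with continuous semialgebraic maps defined over $k$
\cite[Theorem 3.1 and Corollary 4.4]{BO}.
\end{enumerate}
\end{fact}

\begin{lem}\label{lem:sl2}
Let $H\leq\GL_m(K)$ be as in Fact \ref{fact:ss}, and suppose that $\pi_1(H(\R))$ is
infinite. Then there is a semialgebraic homomorphism $j\colon\SL_2\to H$, defined over
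$k$, such that the loop $j|_{\SO_2}$ generates a finite index subgroup of
$\pi_1(H(\R))$.
\end{lem}

\begin{proof}
We use the standard structure theory of real semisimple groups
\cite[Chapters VI and VII]{Knapp}. Let $\mf h=\mf k\oplus\mf p$ be a Cartan
decomposition of the simple Lie algebra of $H(\R)$, with involution $\theta$. Let $C$
be the maximal compact subgroup with Lie algebra $\mf k$. The group
$\pi_1(H(\R))=\pi_1(C)$ is finitely generated abelian, and its rank is the dimension of
the center of $\mf k$, which is at most $1$. So the rank is $1$. Let $Z$ span the
center of $\mf k$.

Let $\mf b$ be a maximal abelian subspace of $\mf p$, and $\mf m$ its centralizer in
$\mf k$. Since $\mf p=\Ad(C)\mf b$ and $\mf h$ is centerless, $Z\notin\mf m$. The
orthogonal complement of $\mf m$ in $\mf k$ for the Killing form is spanned by the
vectors $X+\theta X$, with $X$ a restricted root vector. So one of these vectors is not
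orthogonal to $Z$, that is, it is not in $[\mf k,\mf k]$.

For this $X$, the vectors $X$ and $\theta X$ generate a copy of $\mf{sl}_2(\R)$ in which
$X+\theta X$ spans $\mf{so}_2$. As $H(\R)$ is linear, the inclusion integrates to a
homomorphism $j\colon\SL_2(\R)\to H(\R)$, given by polynomials of degree less than $m$.
The composition $\SO_2(\R)\to C\to C/[C,C]$ is a non-trivial homomorphism of circles.
So $j|_{\SO_2}$ has infinite order in $\pi_1(C)$, and generates a finite index subgroup.

The homomorphisms $\SL_2(\R)\to H(\R)$ given by polynomials of degree less than $m$ are
parametrized by a semialgebraic set defined over $k$. The homotopy class of
$j|_{\SO_2}$ is constant on each connected component of this set, and each component
has a point over $k$.
\end{proof}

\begin{prop}\label{prop:gamma}
Every Levi subgroup $S$ contains a perfect subgroup $\Gamma$ such that
$\Gamma\cap Z(S)$ has finite index in $Z(S)$, and $\Gamma/(\Gamma\cap Z(S))$ is a
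quotient of some $\SL_2(\Q)^l$.
\end{prop}

\begin{proof}
Let $L=\hull S$, and let $E_1,\dots,E_l$ be the pre-images in $L$ of the definably
simple factors $H_1,\dots,H_l$ of $L/Z(L)$. Set $S_i=[E_i,E_i]$ and $D_i=S_i\cap Z(L)$.
The $S_i$ commute with each other, and $Z(S)=D_1\cdots D_l$ by \eqref{eq:product}. So it
suffices to find, for each $i$, a perfect subgroup $\Gamma_i\leq S_i$ such that
$\Gamma_i\cap D_i$ has finite index in $D_i$ and the image of $\Gamma_i$ in $H_i$ is a
quotient of $\SL_2(\Q)$. We then take $\Gamma=\Gamma_1\cdots\Gamma_l$.

Fix $i$. If $D_i$ is finite, take $\Gamma_i=\{e\}$. Suppose that $D_i$ is infinite. By
Lemma \ref{lem:internal}, Theorem \ref{theo:central} and Fact \ref{fact:cover}(1), in a
saturated extension there is a surjective homomorphism $f\colon\widetilde H_i\to S_i$
over $H_i$. It maps $\pi_1(H_i)$ onto $D_i$, so $\pi_1(H_i(\R))$ is infinite. Let $j$ be
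given by Lemma \ref{lem:sl2}, let $\Lambda$ be the pre-image of $j(\SL_2(\Q))$ in $E_i$,
and set $\Gamma_i=[\Lambda,\Lambda]$. As $\Lambda$ is a central extension of a perfect
group, $\Gamma_i$ is perfect and maps onto $j(\SL_2(\Q))$.

Neither $D_i$ nor $\Gamma_i$ changes in an elementary extension: the first is discrete,
and the second is generated by commutators, which do not depend on the lifts of their
entries. So we may compute the index of $\Gamma_i\cap D_i$ in the saturated extension.

For $t\in\Q$, let $\xi(t),\eta(t)\in\widetilde H_i$ be the classes of the paths
$s\mapsto j(x(st))$ and $s\mapsto j(y(st))$, for $0\leq s\leq1$. If $\tilde h$ is a lift
of $j(h)$, then $\xi(3t)=[\tilde h,\xi(t)]$ and $\eta(3t)=[\tilde h\inv,\eta(t)]$. Hence
$f(\xi(t))$ and $f(\eta(t))$ belong to $\Gamma_i$ for every $t\in\Q$.

We finish with a classical computation (compare \cite[\S10]{Milnor}). The element
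$w=\xi(1)\eta(-1)\xi(1)$ is the image under $j$ of the class of the path
$s\mapsto x(s)y(-s)x(s)$. This path ends in $\SO_2$, and its first column
$(1-s^2,-s)$ runs from $(1,0)$ to $(0,-1)$ within one quadrant. Taking the first column
is a homotopy equivalence from $\SL_2$ to the punctured plane, so the path is homotopic
to a quarter turn in $\SO_2$. Thus $w^4$ is, up to orientation, the class of the loop
$j|_{\SO_2}$. By Lemma \ref{lem:sl2} and Fact \ref{fact:cover}(2), $f(w^4)\in\Gamma_i$
generates a finite index subgroup of $D_i$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{theo:split}}]
Let $L=\hull S$ and $V=N\cap P$. Recall that $V=\mtf(P)$ is central in $P^0=TL$.

\smallskip
(1) (i)$\Rightarrow$(ii). Intersect the complement with $G^0$.

(ii)$\Rightarrow$(iii). The projection onto a complement is a homomorphism
$\varphi\colon G^0\to G^0$ with kernel $N$, such that $\varphi(g)\in gN$ for all $g$. Let
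$\Gamma\leq S$ be given by Proposition \ref{prop:gamma}. By Lemma \ref{lem:rigid}, the
group $\hull{\varphi(\Gamma)}$ is definably connected and reduced. By Theorem
\ref{theo:main}(1), there is $n\in N$ with $n\varphi(\Gamma)n\inv\leq P^0$. As $\Gamma$
is perfect,
\[
n\varphi(\Gamma)n\inv\leq[P^0,P^0]=S .
\]
Set $\psi(\gamma)=n\varphi(\gamma)n\inv$ for $\gamma\in\Gamma$. Then
$\gamma\inv\psi(\gamma)$ lies in $S\cap N$, which is central in $S$. So
$\gamma\mapsto\gamma\inv\psi(\gamma)$ is a homomorphism from a perfect group to an
abelian group, and it is trivial. Hence $\varphi$ is injective on $\Gamma$, that is,
$\Gamma\cap N=\{e\}$.

On the other hand, $\Gamma\cap N$ has finite index in $S\cap N$, because
$S\cap N\leq Z(S)$. So $S\cap N$ is finite and torsion-free, hence trivial.

(iii)$\Rightarrow$(i). The finite group $\Phi=P/P^0$ acts by conjugation on $V$ and on the
abelian group $P^0/S$. Since $S\cap V=\{e\}$, we can regard $V$ as a $\Phi$-submodule of
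$P^0/S$. As $V$ is divisible, there is a retraction $P^0/S\to V$. As $V$ is uniquely
divisible, we can average it over $\Phi$ to get a $\Phi$-equivariant retraction.

Let $C_0$ be the pre-image in $P^0$ of its kernel. Then $C_0$ is normal in $P$, and
$P^0=V\times C_0$. The group $P/C_0$ is an extension of $\Phi$ by $V$. It splits, because
$H^2(\Phi,V)=0$ for $\Phi$ finite and $V$ uniquely divisible. Let $C$ be the pre-image in
$P$ of a complement. Then $P=VC$ and $N\cap C=V\cap C=\{e\}$. So $G=N\rtimes C$.

\smallskip
(2) By Theorem \ref{theo:main}(1), a definable complement of $N$ in $G$ contains an
$N$-conjugate of $P$, and must then be equal to it. So a definable complement exists if
and only if $V$ is trivial, and in that case the definable complements are the
$N$-conjugates of $P$. The same argument applies to $G^0$ and its minimal definable
supplement $P^0$. Since $N\cap P^0=V$, conditions (i) and (ii) are equivalent.

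Finally, $V=\mtf(R(P))$ and $R(P)$ is abelian. By Fact \ref{fact:basic}(3) and (6), $V$
is trivial if and only if $R(P)$ is definably compact. By \eqref{eq:RP}, this holds if and
only if both $T$ and $Z(L)$ are definably compact. Since $Z(L)=\hull{Z(S)}$ by
Proposition \ref{prop:levi}(2), this is condition (iii).
\end{proof}

We end with two semialgebraic examples. The first varies a construction of Conversano and
Pillay (see \cite[Example 1.2]{C}). It shows that all three possibilities allowed by
Theorem \ref{theo:split} occur with a Levi subgroup that is not definable.

\begin{ex}
Let $A=\SO_2(\R)\times\R$ and $a=(\vartheta,t)\in A$. Let $z$ generate the kernel of the
universal covering $\widetilde{\SL}_2(\R)\to\SL_2(\R)$, and set
\[
G_a=\big(A\times\widetilde{\SL}_2(\R)\big)\big/\langle(a,z\inv)\rangle .
\]
The covering is given by a semialgebraic $2$-cocycle with finite image \cite[\S8]{HPP}, so
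$G_a$ is a semialgebraic central extension of $\SL_2(\R)$ by $A$. Here $N=\R$ and
$T=\SO_2(\R)$. The Levi subgroup $S$ is the image of $\widetilde{\SL}_2(\R)$, and
$S\cap A=\langle a\rangle$. It is not definable when $a$ has infinite order. Theorem
\ref{theo:split} gives the following.
\begin{itemize}
\item If $\vartheta$ has infinite order and $t=0$, then $N$ has a definable complement.
\item If $\vartheta$ has infinite order and $t\neq0$, then $N$ has a complement, but no
definable one.
\item If $\vartheta$ has finite order and $t\neq0$, then $N$ has no complement.
\end{itemize}
\end{ex}

The second example is well known. It shows that Theorem \ref{theo:main}(1) fails for
supplements that are not definable.

\begin{ex}\label{ex:derivation}
Let $G=\SL_2(\R[\varepsilon])$ with $\varepsilon^2=0$, so that $N\cong\mf{sl}_2(\R)$ and
$P=S=\SL_2(\R)$. For a non-zero derivation $\partial$ of the field $\R$, the set
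\[
C=\{g+\varepsilon\,\partial(g):g\in\SL_2(\R)\}
\]
is a complement of $N$. If $C$ contained a conjugate of $S$, it would be equal to it. Then
$\partial$ would be semialgebraic, hence continuous, hence zero.
\end{ex}

\end{document}
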